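# A short proof of interior blow-up for the Lane–Emden system on arbitrary smooth domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimal-energy-type solutions of the slightly subcritical Lane–Emden system on a smooth bounded domain stay bounded near the boundary and blow up at one interior point. This theorem is due to Choi and to Choi and Kim. We give a short proof that treats all dimensions n ≥ 3 and all points of the critical hyperbola at once. Beyond standard linear theory, it uses only the Hardy–Littlewood–Sobolev inequality and classical bounds for the Green function.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a smooth bounded domain, and let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. We consider classical solutions of

$$
-\Delta u=v^p,\quad -\Delta v=u^q,\quad u,v>0\ \text{ in }\Omega,\qquad u=v=0\ \text{ on }\partial\Omega. \tag{1}
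$$

They belong to $C^2(\overline\Omega)$ by linear elliptic regularity. Their energy is

$$
E=\int_\Omega\nabla u\cdot\nabla v=\int_\Omega u^{q+1}=\int_\Omega v^{p+1}.
$$

Fix $p_0,q_0\in(0,\infty)$ on the critical hyperbola $\frac1{p_0+1}+\frac1{q_0+1}=\frac{n-2}n$. Thus $p_0$ is any number larger than $\frac2{n-2}$, and $p_0q_0>1$.

Let $\Gamma(x)=c_n|x|^{2-n}$ be the fundamental solution of $-\Delta$. Let $K$ be the common best constant in the mutually dual Hardy–Littlewood–Sobolev inequalities on $\mathbb R^n$,

$$
\|\Gamma*f\|_{q_0+1}\le K\|f\|_{(p_0+1)/p_0},\qquad
\|\Gamma*f\|_{p_0+1}\le K\|f\|_{(q_0+1)/q_0}. \tag{2}
$$

Put $E_*=K^{-n/2}$.

**Theorem.** *There is $\delta_0=\delta_0(\Omega,p_0)>0$ with the following property. Let $(u_k,v_k)$ solve (1) with exponents $(p_k,q_k)\to(p_0,q_0)$ and energies $E_k\to E_*$, where*

$$
\epsilon_k:=\frac1{p_k+1}+\frac1{q_k+1}-\frac{n-2}n\ge0 .
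$$

*Then:*

1. *$\|u_k\|_\infty\to\infty$ and $\|v_k\|_\infty\to\infty$, while $u_k,v_k\to0$ uniformly on $\{x\in\overline\Omega:\delta(x)\le\delta_0/2\}$.*
2. *Every subsequence has a further subsequence along which $u_k,v_k\to0$ locally uniformly in $\overline\Omega\setminus\{x_0\}$, for some $x_0\in\Omega$ with $\delta(x_0)\ge\delta_0$. In particular, along it the maximum points of $u_k$ and $v_k$ converge to $x_0$.*

In [3, 4] the exponent $p=p_0$ is fixed, and the hypothesis, called (ME) in [3], is

$$
\frac{\int_\Omega|\Delta u_k|^{(p+1)/p}}{\|u_k\|_{q_k+1}^{(p+1)/p}}\longrightarrow S .
$$

Here $S=K^{-(p+1)/p}$ is the best Sobolev constant, obtained by writing $f=-\Delta\phi$ in (2). The quotient equals $E_k^{(2/n-\epsilon_k)(p+1)/p}$, so (ME) is exactly the condition $E_k\to E_*$. As in those papers, the solutions need not be exact minimizers.

### Earlier results

- Guerra [7] proved interior blow-up for convex $\Omega$ and $\min\{p_0,q_0\}\ge1$, using moving planes.
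- Choi [3, Theorem 1.4] removed convexity for $\frac n{n-2}\le p\le\frac{n+2}{n-2}$. For $1\le p<\frac n{n-2}$ he removed it under a hypothesis (A1) on the regular part of a nonlinear iterated Green function [3, Theorem 1.6]. He verified (A1) for $n\ge5$ and $p$ near $1$. For the biharmonic case $p=1$, see also [1].
- Choi and Kim [4] covered all $\frac2{n-2}<p\le\frac{n+2}{n-2}$. To my knowledge, this is the best previous result on general domains. Their verification of (A1) uses a computer when $5\le n\le99$ and $\frac{n-1}{n-2}\le p<\frac n{n-2}$.

The proofs in [3, 4] start from sharp pointwise bounds of the rescaled solutions by the entire ground state. They then expand the solutions on shrinking spheres and insert the expansions into a local Pohozaev identity. A contradiction follows from the boundary asymptotics of the regular parts of Green functions. The cases $p>\frac n{n-2}$, $p=\frac n{n-2}$ and $p<\frac n{n-2}$ are treated separately.

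### What is new

The contribution of this note is the proof. It gives both of Choi's blow-up theorems, without (A1), in the full range of Choi and Kim. It also allows both exponents to vary.

The proof needs no sharp decay estimate, no classification or asymptotics of entire solutions, no regular part of a Green function, and no division into ranges of $p$. It uses no result from [3, 4, 7]. The finer formulas of [4, 7] for the rate and location of the blow-up are separate statements, and are not reproved here.

The idea is to measure the solution by the two numbers

$$
a=\int_\Omega v^p\delta,\qquad b=\int_\Omega u^q\delta
$$

without ever determining their size. Away from the concentration point, $u$ is comparable to $a\delta$ and $v$ to $b\delta$. The identity $\int_{\partial\Omega}u_\nu v_\nu\,\nu=0$ then yields

$$
\int_\Omega v^p\le C\int_\Omega v^p\delta,\qquad \int_\Omega u^q\le C\int_\Omega u^q\delta .
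$$

These inequalities rule out concentration at the boundary.

Several ingredients are known ideas. Lemma 1 is a standard concentration statement in the spirit of Lions [9]. The weighted supremum in Lemma 2 is the usual device of ε-regularity proofs, going back to Heinz and Schoen. The boundary identity is a case of Mitidieri's Rellich identity [10]. Its scalar version has been combined with bubble expansions to exclude boundary concentration; see Rey [11] and [5, §2.4]. Kamburov and Sirakov [8] combined a Pohozaev identity with a quantitative Hopf lemma for (1) on star-shaped planar domains.

## 2. Conventions and tools

We take $k$ large and usually omit it from the notation. Functions on $\Omega$ are extended by zero. Constants $C$ depend only on $\Omega$ and $p_0$, and constants $C_r$ may also depend on $r$. How large $k$ must be may depend on $r$ and on the sequence.

The hypotheses are symmetric under $(u,v,p,q)\leftrightarrow(v,u,q,p)$, which exchanges $a$ and $b$. So each estimate has a *twin*. Put

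$$
e=\max\{u^{q+1},v^{p+1}\},\qquad
\theta=\frac p{p+1}-\frac1{q+1}=\frac q{q+1}-\frac1{p+1}=\frac2n-\epsilon .
$$

Let $G$ be the Dirichlet Green function of $\Omega$, so that $u(x)=\int_\Omega G(x,y)v^p(y)\,dy$. We use the classical bounds

$$
G(x,y)\le\Gamma(x-y),\qquad |\nabla_xG(x,y)|\le C|x-y|^{1-n},\qquad \int_\Omega G(x,y)\,dy\le C\delta(x), \tag{3}
$$

$$
C^{-1}\delta(x)\delta(y)\le G(x,y)\le C\,\frac{\delta(x)\delta(y)}{|x-y|^n}. \tag{4}
$$

The first bound in (3) is the maximum principle. The gradient bound and the upper bound in (4) are in [6, Theorem 3.3]. The last bound in (3) holds because the integral is a smooth function on $\overline\Omega$ that vanishes on $\partial\Omega$. The lower bound in (4) is the quantitative Hopf lemma; see [12] or [2, Lemma 3.2].

Finally, let $\sigma$ be $\frac p{p+1}$ or $\frac q{q+1}$. Then $n\sigma-2$ has a positive limit as $k\to\infty$. For $f\ge0$ and $t>0$, direct integration and Hölder's inequality give, respectively,

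$$
\int_{|x-y|<t}\Gamma(x-y)f^\sigma\,dy\le Ct^2\|f\|_\infty^\sigma,\qquad
\int_{|x-y|>t}\Gamma(x-y)f^\sigma\,dy\le Ct^{2-n\sigma}\|f\|_1^\sigma . \tag{5}
$$

## 3. The energy concentrates at one point

**Lemma 1.** *Along a subsequence, $\|u\|_\infty,\|v\|_\infty\to\infty$ and $a,b\to0$, and there is $x_0\in\overline\Omega$ such that*

$$
\int_{\Omega_r}e\to0\quad\text{for every }r>0,\qquad\text{where }\ \Omega_r:=\Omega\setminus B_r(x_0). \tag{6}
$$

*Proof.* Let $M=\max e=e(x_k)$. We may assume that $x_k\to x_0\in\overline\Omega$. By (3), $u\le CM^{p/(p+1)}$ and $v\le CM^{q/(q+1)}$. Evaluating at $x_k$ gives $1\le CM^\theta$, so $M\ge 1/C$.

Put $\ell=M^{-\theta/2}$ and

$$
U_k(z)=M^{-1/(q+1)}u(x_k+\ell z),\qquad V_k(z)=M^{-1/(p+1)}v(x_k+\ell z).
$$

Then $0\le U_k,V_k\le1$ and $\max\{U_k(0),V_k(0)\}=1$. Since $M\ge1/C$ and $0\le\epsilon\to0$, for $0<R\le\infty$ we have

$$
\int_{B_R(0)}U_k^{q+1}=M^{-n\epsilon/2}\int_{B_{R\ell}(x_k)}u^{q+1}\le(1+o(1))\int_{B_{R\ell}(x_k)}u^{q+1}, \tag{7}
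$$

together with its twin. By (3),

$$
U_k\le\Gamma*V_k^p,\qquad |\nabla U_k|\le C\,|\cdot|^{1-n}*V_k^p\le C\quad\text{a.e.}
$$

For the last inequality, use $V_k\le1$ at distances less than $1$, and (5) with $f=V_k^{p+1}$ at larger distances. The twins hold as well.

By Arzelà–Ascoli, a subsequence of $(U_k,V_k)$ converges locally uniformly on $\mathbb R^n$ to a pair $(U,V)\ne(0,0)$. The tails of the convolutions are uniformly small by (5), so

$$
U\le\Gamma*V^{p_0},\qquad V\le\Gamma*U^{q_0}. \tag{8}
$$

In particular, neither $U$ nor $V$ vanishes identically. By (7), its twin and Fatou's lemma, the numbers

$$
X=E_*^{-1/(q_0+1)}\|U\|_{q_0+1},\qquad Y=E_*^{-1/(p_0+1)}\|V\|_{p_0+1}
$$

lie in $(0,1]$. Since $KE_*^{2/n}=1$, (8) and (2) give $X\le Y^{p_0}\le X^{p_0q_0}$. As $p_0q_0>1$, this forces $X=Y=1$, and equality holds a.e. in (8).

Hence $U>0$ a.e. in $\mathbb R^n$. But $U_k(z)=0$ for $|z|>\operatorname{diam}(\Omega)/\ell$. Therefore $\ell\to0$, that is, $M\to\infty$. Since $U,V\not\equiv0$, both $\|u\|_\infty$ and $\|v\|_\infty$ tend to infinity.

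For fixed $r>0$ and $R<\infty$, we eventually have $B_{R\ell}(x_k)\subset B_r(x_0)$. Letting $k\to\infty$ and then $R\to\infty$ in (7) gives

$$
\liminf\int_{B_r(x_0)}u^{q+1}\ge\int_{\mathbb R^n}U^{q_0+1}=E_*=\lim\int_\Omega u^{q+1}.
$$

This and its twin prove (6).

Finally, (6) and Hölder's inequality give $\int_\Omega v^p\le Cr^{n/(p+1)}+o(1)$ for every $r>0$. So $a\to0$, and likewise $b\to0$. ∎

From now on we work along this subsequence.

## 4. Two-sided bounds away from that point

**Lemma 2.** *We have*

$$
u\ge C^{-1}a\delta,\qquad v\ge C^{-1}b\delta\qquad\text{in }\Omega. \tag{9}
$$

*For each $r>0$ and all large $k$,*

$$
u\le C_r\,a\delta,\qquad v\le C_r\,b\delta\qquad\text{in }\Omega_r. \tag{10}
$$

*Proof.* The lower bound in (4) gives (9). Inserting (9) into the definitions of $a$ and $b$, we get

$$
b^p\le Ca,\qquad a^q\le Cb. \tag{11}
$$

The upper bound in (4) gives, for $x\in\Omega$ and $s>0$,

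$$
u(x)\le Cs^{-n}a\,\delta(x)+\int_{\Omega\cap B_s(x)}G(x,y)v^p(y)\,dy. \tag{12}
$$

We first use (12) to bound $e$, and then use it again to bound $u$ and $v$ separately.

*A bound for $e$.* Fix $r>0$ and $m=n(p_0+q_0+1)$. Put

$$
A=\max\{a^{q+1},b^{p+1}\},\qquad \eta=\int_{\Omega_r}e,\qquad \rho(x)=(|x-x_0|-r)_+,\qquad N=\sup_\Omega\rho^me.
$$

For each $k$, the number $N$ is finite.

Let $x\in\Omega$ with $\rho(x)>0$. Put $s=\rho(x)/2$, $f=e\,\mathbf 1_{B_s(x)}$ and $L=\|f\|_\infty>0$. On $B_s(x)$ we have $\rho\ge s>0$, so $\|f\|_1\le\eta$ and $L\le s^{-m}N$.

Apply (5) with $t^n=\|f\|_1/L$. Since $t^n\le|\Omega|$ and $\theta\le2/n$, we have $t^2\le Ct^{n\theta}\le C(\eta/L)^\theta$. As $G\le\Gamma$ and $v^p\le e^{p/(p+1)}$, the integral in (12) is therefore at most

$$
Ct^2L^{p/(p+1)}\le C\eta^\theta L^{1/(q+1)} .
$$

Thus (12) and its twin give

$$
u(x)\le Cs^{-n}a+C\eta^\theta L^{1/(q+1)},\qquad v(x)\le Cs^{-n}b+C\eta^\theta L^{1/(p+1)} .
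$$

Raise these to the powers $q+1$ and $p+1$, respectively. We have $s\le\operatorname{diam}\Omega$, and for large $k$ also $\eta\le1$ and $n(p+1),\,n(q+1)\le m$. Hence

$$
e(x)\le Cs^{-m}(A+\eta^\theta N).
$$

Multiplying by $\rho(x)^m=(2s)^m$ and taking the supremum gives $N\le C(A+\eta^\theta N)$. By (6), $\eta^\theta\to0$. So for large $k$ we have $N\le CA$, and

$$
e\le C_rA\quad\text{in }\Omega_{2r}. \tag{13}
$$

*Separate bounds for $u$ and $v$.* For a given $k$, we may assume by symmetry that $A=b^{p+1}$. Then (13) and (11) give $v^p\le C_rb^p\le C_ra$ in $\Omega_{2r}$. By (12) with $s=r$ and the last bound in (3),

$$
u\le C_r\,a\delta\quad\text{in }\Omega_{3r}.
$$

By (11) again, $u^q\le C_ra^q\le C_rb$ in $\Omega_{3r}$. The twin of (12) now gives $v\le C_r\,b\delta$ in $\Omega_{4r}$. Replacing $r$ by $r/4$ proves (10). ∎

## 5. The point is interior

**Lemma 3.** *There is $C_0=C_0(\Omega,p_0)$ such that, for large $k$,*

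$$
\int_\Omega v^p\le C_0\,a,\qquad \int_\Omega u^q\le C_0\,b .
$$

*Proof.* Let $\nu$ be the outer unit normal. For a constant vector $\xi$, the field

$$
F=(\xi\cdot\nabla u)\nabla v+(\xi\cdot\nabla v)\nabla u-\Big(\nabla u\cdot\nabla v-\frac{u^{q+1}}{q+1}-\frac{v^{p+1}}{p+1}\Big)\xi
$$

is divergence free by (1). On $\partial\Omega$ we have $F\cdot\nu=u_\nu v_\nu\,\xi\cdot\nu$. Hence

$$
\int_{\partial\Omega}u_\nu v_\nu\;\xi\cdot\nu=0. \tag{14}
$$

By (9), $-u_\nu\ge a/C$ and $-v_\nu\ge b/C$ on $\partial\Omega$. In particular, $u_\nu v_\nu>0$.

Choose $R=R(\Omega)>0$ such that $\nu(y)\cdot\nu(z)\ge\frac12$ whenever $y,z\in\partial\Omega$ and $|y-z|\le4R$. Let $\Sigma=\partial\Omega\cap B_{2R}(x_0)$. Then

$$
\frac12\int_\Sigma u_\nu v_\nu\le\int_{\partial\Omega\setminus\Sigma}u_\nu v_\nu .
$$

This is trivial if $\Sigma$ is empty. Otherwise it follows from (14) with $\xi=\nu(z)$ for any $z\in\Sigma$.

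On $\partial\Omega\setminus\Sigma$, (10) with $r=R$ gives $u_\nu v_\nu\le Cab$. Therefore

$$
\frac aC\int_\Omega u^q=\frac aC\int_{\partial\Omega}(-v_\nu)\le\int_{\partial\Omega}u_\nu v_\nu\le3\int_{\partial\Omega\setminus\Sigma}u_\nu v_\nu\le Cab .
$$

Dividing by $a>0$ gives the second assertion. The first is its twin. ∎

**Proof of the Theorem.** Put $\delta_0=1/(4C_0)$. Given any subsequence, pass to a further subsequence as in Lemma 1.

Suppose that $\delta(x_0)<\delta_0$. Then $\delta<2\delta_0$ on $B_{\delta_0}(x_0)$. By Lemma 3 and by (10) with $r=\delta_0$,

$$
b=\int_\Omega u^q\delta\le2\delta_0\int_\Omega u^q+\int_{\Omega_{\delta_0}}u^q\delta\le\frac b2+Ca^q .
$$

So $b\le Ca^q$, and likewise $a\le Cb^p$. Together these give $1\le Ca^{pq-1}$. This is impossible, because $a\to0$ and $pq\to p_0q_0>1$. Hence $\delta(x_0)\ge\delta_0$.

Since $a,b\to0$, (10) shows that $u,v\to0$ locally uniformly in $\overline\Omega\setminus\{x_0\}$. By Lemma 1, their maxima tend to infinity. This proves assertion 2.

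It also shows that every subsequence has a further subsequence along which assertion 1 holds. Since $\delta_0$ does not depend on the subsequence, assertion 1 holds for the whole sequence. ∎
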